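\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exceptional polynomial inscriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct sets of six points in $\bC$ which can be mapped into every smooth Jordan curve by a non-constant quadratic polynomial, and which are neither cyclic nor cyclically reducible.
This disproves the classification conjectured by Greene and Lobb.
The examples belong to an algebraic one-parameter family, in which the members with this property form an infinite, nowhere dense set.
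Consequently, the six-point sets with this property do not form a semialgebraic set.
The proof combines a discrete form of Blaschke's rolling theorem with a second-order perturbation of the circle.
\end{abstract}

\maketitle

\section{Introduction.}

A peg problem asks whether a given finite set can be placed on every Jordan curve by a transformation of a given kind.
The oldest is Toeplitz's question about squares and similarities \cite{toeplitz}, which is open for continuous curves.
For smooth curves, Greene and Lobb determined which four-point sets can always be placed by a similarity: they are the concyclic ones \cite{GLcyclic}.

In \cite{GLpoly} they replaced similarities by polynomials.
A \emph{degree-$d$ inscription} of $Q\subset\bC$ into a curve $\gamma$ is a non-constant $p\in\bC[z]$ of degree at most $d$ with $p(Q)\subset\gamma$.
Call $Q$ \emph{universal in degree $d$} if it has such an inscription into every smooth Jordan curve.
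The polynomial has $2(d+1)$ real parameters, and each point of $Q$ imposes one condition on them.
The problem at the center of \cite{GLpoly} concerns the case in which these counts agree.

\begin{center}
\fbox{Which sets of $2(d+1)$ points are universal in degree $d$?}
\end{center}

\subsection*{The conjectured answer.}
Greene and Lobb used symplectic geometry to prove that six points on a circle are universal in degree two.
They also noted a second source of examples.
A six-point set is \emph{cyclically reducible} if a quadratic maps it onto at most four concyclic points; such a set is universal by the theorem on quadrilaterals.
They proposed that there are no others.

\begin{conj}[{\cite[Conjecture 1.6]{GLpoly}}]\label{conj}
The six-point sets which are universal in degree two are exactly the cyclic sets and the cyclically reducible sets.
\end{conj}

\noindent
This is the case $d=2$ of their proposed solution in all degrees \cite[Conjecture 1.7]{GLpoly}.
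We show that it is false, and that no finite list of further algebraic conditions can repair it.

Fix a large even integer $L$, and put $\eps=\pi/L$ and $\beta=\pi-\eps$.
For small $\alpha>0$, the equation
\[
\xi^2-(\cos\alpha+\cos\beta)\,\xi+(1-\cos\alpha)(1-\cos\beta)=0
\]
has two positive roots $\xi_1<\xi_2$. Define
\[
Q_\alpha=\{\pm\sin\alpha,\ \pm\sin\beta,\ i\xi_1,\ i\xi_2\}.
\]

\begin{thm}\label{main}
For every sufficiently large even $L$ there exists $\alpha_0>0$ such that the following hold for $0<\alpha<\alpha_0$.
\begin{enumerate}[(i)]
\item The set $Q_\alpha$ is neither cyclic nor cyclically reducible.
\item If $\eps/\alpha$ is an integer, then $Q_\alpha$ is universal in degree two.
\item For an open dense set of values of $\alpha$, the set $Q_\alpha$ is not universal in degree two.
\end{enumerate}
\end{thm}

\begin{cor}\label{wild}
Conjectures 1.6 and 1.7 of \cite{GLpoly} are false.
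Moreover, the six-point sets which are universal in degree two do not form a semialgebraic subset of $\bC^6=\bR^{12}$, or one definable in any o-minimal expansion of the real field.
\end{cor}

\begin{proof}
The first claim follows from (i) and (ii).
The points of $Q_\alpha$ are semialgebraic functions of $\cos\alpha$.
If the second claim failed, the values of $\cos\alpha$ for which $Q_\alpha$ is universal would form a finite union of points and intervals.
By (ii) and (iii), they form an infinite set with empty interior.
\end{proof}

The constant $\alpha_0$ comes from a compactness argument and is not explicit.
We do not determine all universal sets, and we treat only degree two.

\subsection*{Lines, polygons, and resonances.}
The set $Q_\alpha$ has two useful quadratic images.
The first, under $z^2$, consists of four collinear points.
The second consists of the five points $1,e^{\pm i\alpha},e^{\pm i\beta}$, which are vertices of a regular polygon when $\eps/\alpha$ is an integer.
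The first image takes care of non-convex curves, and the second is the key to convex ones.

\begin{prop}\label{line}
Let $t_1<t_2<t_3<t_4$ be real, and let $\gamma$ be a smooth Jordan curve which is not strictly convex.
Then $\{t_1,t_2,t_3,t_4\}$ has a linear inscription into $\gamma$.
\end{prop}

\begin{prop}\label{convex}
If $L$ is large and $\eps/\alpha$ is an integer which is large in terms of $L$, then $Q_\alpha$ has a quadratic inscription into every smooth strictly convex curve.
\end{prop}

\begin{prop}\label{resonant}
If $L$ is large and even, then for an open dense set of small $\alpha$ there is a real analytic Jordan curve of positive curvature into which $Q_\alpha$ has no quadratic inscription.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The set $Q_\alpha$ contains four collinear points, so it is not cyclic.
A quadratic with at most four values on $Q_\alpha$ identifies two pairs of points with a common midpoint.
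The only midpoint shared by two pairs is $0$, so the quadratic has the form $A+Cz^2$.
Its values on $Q_\alpha$ are four distinct collinear points, and these do not lie on a circle.
This proves (i).
Proposition \ref{line}, applied to the image of $Q_\alpha$ under $z^2$, and Proposition \ref{convex} together prove (ii).
Proposition \ref{resonant} proves (iii).
\end{proof}

\subsection*{Fourier modes.}
Here is a heuristic explanation of the arithmetic in Theorem \ref{main}.
The inscriptions of $Q_\alpha$ into the unit circle form a loop.
After a radial perturbation $f$ of the circle, one can still satisfy five of the six conditions, and the sixth becomes a function on this loop.
To first order, its $k$-th Fourier coefficient is $\hat\lambda(k)\hat f(k)$, where
\[
\hat\lambda(k)=\frac{1-\cos\beta}{1-\cos\alpha}\,(1-\cos k\alpha)-(1-\cos k\beta).
\]
Since $\hat\lambda(0)=0$, the function tends to change sign, which produces an inscription.
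If $f$ is a mode with $\hat\lambda(k)=0$, however, then the second-order term decides, and it can remove every inscription.
Such resonances occur for a dense set of $\alpha$.
When $\alpha=2\pi/M$ and $\beta$ is a multiple of $\alpha$, the modes $k\equiv0,\pm1\pmod M$ are resonant but harmless: they describe curves around which a regular $M$-gon can travel.
The work in Proposition \ref{convex} is to pass from this local picture to all convex curves.

\subsection*{Earlier work.}
The closest result is that of \cite{GLpoly}.
Recent progress on peg problems, such as \cite{AI,GLmeasure}, has concerned the regularity of the curve, and we know of no earlier work on Conjecture \ref{conj}.
Our proof uses no symplectic topology, but it borrows several ideas.
Following the last vertex of a figure while the others move along the curve is a classical method, which Akopyan and Avvakumov used for cyclic quadrilaterals in convex curves \cite{AA}.
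The area identity in Section \ref{sec:res} is of the kind introduced by Karasev \cite{karasev} and Tao \cite{tao}.
The comparisons in Section \ref{sec:poly} are relatives of Blaschke's rolling theorem \cite{blaschke}, of which R\'ev\'esz gave a different discrete version \cite{revesz}.
Resonance equations like $\hat\lambda(k)=0$ appear in work of Gutkin on billiards \cite{gutkin} and of Tabachnikov on bicycle curves \cite{tabachnikov}.

\subsection*{Plan of the paper.}
Section \ref{sec:trap} proves Proposition \ref{line} and recasts the convex case as a problem about inscribed trapezoids.
Section \ref{sec:poly} proves Proposition \ref{convex}, and Section \ref{sec:res} proves Proposition \ref{resonant}.

\subsection*{Convention.}
Smooth curves are $C^\infty$ and regular.
A convex curve is strictly convex if it contains no segment.
We write $s_\alpha=1-\cos\alpha$ and $s_\beta=1-\cos\beta$.
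We always choose $\eps$ small first, and then $\alpha$ small in terms of $\eps$.

\section{Polynomials, lines, and trapezoids.}\label{sec:trap}

In this section we first dispose of curves which are not strictly convex, by a winding number argument.
For the remaining curves we place the four real points of $Q_\alpha$ on two parallel chords.
What is left is to find a zero of a map from an annulus to $\bR^2$.

\subsection{Four collinear points.}

\begin{proof}[Proof of Proposition \ref{line}]
Suppose that $\{t_1,\dots,t_4\}$ has no linear inscription into $\gamma$.
Then $\gamma$ contains no segment, and we must show that it is convex.

We first show that the curvature changes sign only finitely often.
Write $\gamma$ locally as the graph of a function $f$, let $F'=f$, and put
\[
G(x,h)=\sum_j\lambda_jF(x+ht_j),\qquad \lambda_j=\prod_{l\ne j}(t_j-t_l)^{-1}.
\]
This is a third divided difference, so $G(x,h)=h^3f''(x')/6$ for some $x'=x+O(h)$.
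The vectors $(\lambda_j)$ and $(\lambda_jt_j)$ span the annihilator of the affine functions of $t_j$.
Hence at a critical point of $G$ with $h>0$, the values $f(x+ht_j)$ are affine in $t_j$.
That would give an inscription, so there are no such critical points.

Any point lies inside a short interval $[a,a']$ with $f''(a)f''(a')\ne0$.
By Sard's theorem we can choose a small $h_0$ so that, in the rectangle $[a,a']\times(0,h_0]$, the function $G$ has no zeros on the vertical sides and finitely many on the top.
These zeros divide the three sides into finitely many arcs.
Every component of $\{G\neq0\}$ in the rectangle contains one of the arcs, since otherwise $G$ would have an extremum inside it.
Suppose that $f''$ alternates in sign at $x_1<\dots<x_l$.
For small $h$, the points $(x_j,h)$ lie in distinct components, because a path joining two of them would cut off a component of the opposite sign from the arcs.
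Thus $l$ is bounded.

It follows that either $\gamma$ is convex, or it consists of $2\nu>0$ arcs which are alternately convex and concave.
Assume the latter.
Given distinct points $x,x'\in\gamma$, take the similarity with $t_1\mapsto x$ and $t_4\mapsto x'$.
Record the signed distances to $\gamma$ of the images of $t_2$ and $t_3$, with the inside negative.
This defines a map from the annulus of pairs $(x,x')$ to $\bR^2\setminus\{0\}$.

Let $x$ go once counterclockwise around $\gamma$, with $x'$ slightly ahead.
The signs are $(-,-)$ along a convex arc and $(+,+)$ along a concave arc.
A short chord which spans the passage from a convex arc to a concave arc lies first inside $\gamma$ and then outside, one part being possibly empty.
During this passage the map therefore avoids the closed fourth quadrant.
During the opposite passage it avoids the closed second quadrant.
Each passage is thus a clockwise half-turn, and the winding number is $-\nu$.
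If instead $x'$ is slightly behind $x$, then the two coordinates exchange roles, and the winding number is $\nu$.
The two loops are homotopic in the annulus, a contradiction.
\end{proof}

\subsection{Trapezoids in a convex curve.}
Define the quadratics
\[
v(z)=\cos\alpha+iz-\frac{z^2-\sin^2\alpha}{\cos\alpha+\cos\beta},
\qquad
n(z)=\frac{z^2-\sin^2\alpha}{\sin^2\beta-\sin^2\alpha}.
\]
Together with $1$ they form a basis for the polynomials of degree at most two.
Their values on $Q_\alpha$ are as follows, where the last entry defines $0<\kappa_1<\kappa_2$:
\begin{equation}\label{values}
\begin{array}{c|ccc}
 & \pm\sin\alpha & \pm\sin\beta & i\xi_j\\ \hline
v & e^{\pm i\alpha} & e^{\pm i\beta} & 1\\
n & 0 & 1 & -\kappa_j
\end{array}
\end{equation}
As $\alpha\to0$ we have $\xi_1=O(\alpha^2)$ and $\xi_2\to1+\cos\beta$. Hence
\begin{equation}\label{limits}
\frac{\kappa_1}{s_\alpha}\longrightarrow\frac{2}{\sin^2\beta},
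\qquad
\kappa_2\longrightarrow\kappa:=\tan^2\frac{\eps}{2}=\frac{\sin^2\beta}{s_\beta^2}=\frac2{s_\beta}-1.
\end{equation}

Let $\gamma=\partial K$ be smooth and strictly convex, with $K$ closed.
To work in a given direction, we rotate the plane so that this direction is the positive real one.
Let $A$ and $A^*$ be the lowest and highest points of $K$, and let $w=\im(A^*-A)$.
The length of a horizontal chord is a strictly concave function of its height, and it vanishes at $A$ and $A^*$.
So beneath each horizontal chord there is exactly one which is shorter by the factor $\sin\alpha/\sin\beta$.
It lies in the range where the length is increasing.
We call such a pair of chords a \emph{trapezoid}.
The trapezoids in all directions form an open annulus.
Those in one direction form a path across it, which we traverse by raising the upper chord.

Let the two chords have half-lengths $b\sin\alpha$ and $b\sin\beta$, and midpoints $m$ and $m+\tau+ig$.
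Both meet the segment $[A,A^*]$, so
\begin{equation}\label{shear}
|\tau|\le g\,|A^*-A|/w+2b\sin\beta.
\end{equation}
Put
\[
y_\phi=m+ib(\cos\alpha-e^{i\phi}),\qquad
h=b(\cos\alpha-\cos\beta)-g,\qquad E=\tau-ih.
\]
The points $y_\phi$ trace a circle of radius $b$.
The lower chord has ends $y_{\pm\alpha}$, and the upper chord has ends $y_{\pm\beta}+E$.
For $j=1,2$, define
\begin{equation}\label{P}
P_j=y_0-\kappa_jE=m-\kappa_j\tau+i(\kappa_jh-bs_\alpha)=m-\kappa_j\tau+i(b\xi_j-\kappa_jg).
\end{equation}

\begin{lem}\label{trap}
\begin{enumerate}[(i)]
\item If $P_1,P_2\in\gamma$ for some trapezoid, then $Q_\alpha$ has a quadratic inscription into $\gamma$.
\item Along the path in each direction, $g/b$ increases from $0$ to $\infty$.
\item Both $P_j$ lie in $\inte K$ near the start of each path, and both lie outside $K$ near its end, uniformly in the direction.
\end{enumerate}
\end{lem}

\begin{proof}
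(i) By \eqref{values}, the polynomial $m+ib(\cos\alpha-v)+En$ sends $Q_\alpha$ to the ends of the two chords and to $P_1,P_2$.

(ii) The ratio $b/g$ is a constant multiple of the slope of a secant of the length function.
While $b$ increases, both chords rise, so this slope decreases by concavity.
Afterwards $b$ decreases and $g$ increases.
The first limit holds because $\gamma$ is smooth, and the second because $b\to0$ and $g\to w$.

(iii) Near the start, $b\to0$, $g=o(b)$, and $\tau=O(b)$.
By \eqref{P}, the point $P_j$ is within $O(b)$ of $m$ and at height $(\xi_j-o(1))b$ above it.
Since $\gamma$ is smooth, this point is inside.
At the end, $P_j\to A-\kappa_j(A^*-A)$, which is below $A$.
\end{proof}

Let $\Phi$ be the pair of signed distances from $P_1$ and $P_2$ to $\gamma$, with the inside negative.
If $Q_\alpha$ has no inscription into $\gamma$, then $\Phi$ maps the annulus to $\bR^2\setminus\{0\}$.
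In each direction it gives a path from the open third quadrant to the open first quadrant, and all of these paths are homotopic through paths of this kind.

\section{Regular polygons.}\label{sec:poly}

This section proves Proposition \ref{convex} by contradiction.
Suppose that there is a sequence $\alpha\to0$ with $\eps/\alpha$ integral, and a sequence of smooth strictly convex curves $\gamma=\partial K$, such that $Q_\alpha$ has no quadratic inscription into $\gamma$.
We suppress the index and pass to subsequences freely.
We scale each $K$ to have minimum width $1$.

We first find one direction in which $\Phi$ avoids the fourth quadrant (Lemma \ref{roll}).
This fixes the homotopy class of $\Phi$, and so limits how flat $\gamma$ can be anywhere (Lemma \ref{test}).
We deduce that $K$ converges to a disk (Lemma \ref{disk}).
Finally, we show that an equilateral polygon inscribed in $\gamma$ must be regular.

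\subsection{Rolling a polygon.}

\begin{lem}\label{roll}
There is a direction in which every trapezoid with $P_2\in K$ has $P_1\in\inte K$.
\end{lem}

\begin{proof}
The \emph{cap} of an oriented chord is the counterclockwise arc of $\gamma$ from its initial point to its terminal point.
Among the chords with vector $2b\sin(\alpha/2)e^{i\psi}$, let $\chi_b(\psi)$ be the one with the smallest cap.
For small $b$, the caps of $\chi_b(\psi-\alpha/2)$ and $\chi_b(\psi+\alpha/2)$ are disjoint for every $\psi$.
Let $b_0$ be the supremum of the $b$ for which all these chords exist and have this property.

The cap of $\chi_b(\psi)$ contains the point with tangent angle $\psi$.
For $b<b_0$, disjointness therefore confines its tangent angles to $(\psi-\alpha,\psi+\alpha)$.
It follows that the chords exist and vary continuously slightly beyond $b_0$.
So two of them share an endpoint $a$ when $b=b_0$, and after a rotation these are $\chi_{b_0}(\pm\alpha/2)$.
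They are the legs of a triangle with apex $a$ and a horizontal base of half-length $b_0\sin\alpha$.
The cap of this base turns through at most $3\alpha$.
We claim that the horizontal direction has the required property.

Consider a horizontal trapezoid with $P_2\in K$.
Suppose first that $y_0\in K$.
If $E\ne0$, then $P_1$ lies strictly between $y_0$ and $P_2$, so it lies in $\inte K$.
If $E=0$, then $P_1=P_2$, and this point is not on $\gamma$ by Lemma \ref{trap}(i).

Suppose now that $y_0\notin K$.
Then the lower chord is below the base of the triangle.
Indeed, otherwise $y_{\pm\alpha}$ would lie in the cone at $a$ spanned by the legs, and $y_0$ would lie in the triangle with vertices $a,y_{\pm\alpha}$.
Hence $b<b_0$.
For the rest of the proof, rescale and translate so that $b=1$ and $m=0$, and write $\chi=\chi_b$.
We show that $K$ contains the polygon
\[
\Pi=\operatorname{conv}\{y_{j\alpha}:1\le|j|\le\pi/\alpha\}.
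\]

The point $y_\alpha$ comes no later on $\gamma$ than the terminal point of $\chi(\alpha/2)$.
This is clear if its tangent angle is at most $\alpha/2$.
Otherwise $y_\alpha$ is the terminal point of a chord of direction $\alpha/2$.
That chord has a small cap, and it is shorter than $\chi(\alpha/2)$ because $y_0\notin K$.

Following $\gamma$ from $y_\alpha$, we therefore meet in order the chords $\chi(3\alpha/2)$, $\chi(5\alpha/2)$, and so on.
They are translates of the successive sides of $\Pi$.
Adding up the gaps between them, we see that the terminal point of $\chi((j-\frac12)\alpha)$ equals $y_{j\alpha}+G$, where $G$ is a sum of vectors with arguments in $[0,(j-\frac12)\alpha]$.
If $j\ge2$ and $-ie^{i\phi}$ is an outer normal to $\Pi$ at $y_{j\alpha}$, with $0\le\phi\le\pi$, then $\phi\ge(j-\frac12)\alpha$.
So $G$ has a non-negative component along this normal.
The same argument applies on the other side of $y_0$, and $y_{\pm\alpha}\in K$.
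Thus the support function of $K$ dominates that of $\Pi$, and $\Pi\subset K$.

The upper chord contains the section of $\Pi$ at its height.
Suppose that $h>0$.
The sections of $\Pi$ strictly between the heights of $y_\eps$ and $y_\beta$ are longer than $2\sin\beta$.
Hence $2\cos\eps\le h\le2$, and also $|\tau|\le\sin\beta$.
By \eqref{limits} and \eqref{P}, the point $P_1$ has positive height and is within $O(\alpha^2)$ of $0$.
So it lies in $\inte\Pi$, as desired.

Suppose finally that $h\le0$.
The part of $K$ beneath the lower chord lies above the line through $y_\alpha,y_{2\alpha}$ and above its mirror image, so it has depth $O(\alpha^2)$.
Since $P_2\in K$, we get $|h|=O(\alpha^2)$.
The section of $\Pi$ at the height of the upper chord then has half-length $\sin\beta-O(|h|)$, so $|\tau|=O(|h|)$.
In particular, $|\tau|\tan(\alpha/2)\le|h|$.
This says that $y_0$ lies in the triangle with vertices $P_2,y_{\pm\alpha}$, contrary to $y_0\notin K$.
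\end{proof}

Thus, in every direction, the path $\Phi$ is homotopic to one which avoids the closed fourth quadrant.
Any path in this homotopy class crosses the negative horizontal axis, where $P_2\in\gamma$ and $P_1\in\inte K$.

\subsection{Circular arcs.}
For $0<\rho\le R$, let
\[
\Gamma(R,\rho)=\{x+i(R-\sqrt{R^2-x^2}):|x|\le\rho\}.
\]
We say that a convex body has an \emph{$(R,\rho)$-contact} at a boundary point if, after a rigid motion which makes this point a lowest point and takes it to $0$, the body contains $\Gamma(R,\rho)$.

\begin{lem}\label{test}
Fix $R,\rho$, and $\Lambda\ge1$ with $\eps\le1/(10\Lambda)$.
Suppose that each $K$ has an $(R,\rho)$-contact at $A=0$, and that $|A^*|\le\Lambda$.
Then there are horizontal trapezoids for which $m\to0$ and $b,g,\tau,h$ converge.
The limits satisfy
\begin{equation}\label{bounds}
\tfrac13\le b\le g=s_\beta b-h,\qquad 0\le h\le\eps^2b.
\end{equation}
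If moreover $2\kappa|\tau|<\rho$, then
\begin{equation}\label{flat}
b(R-b)\le\frac{2Rh}{\sin^2\beta}\le\frac{\tau^2+h^2}{s_\beta^2}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{trap}(ii), the condition $\kappa_1h\ge bs_\alpha$ defines an initial part of the horizontal path.
There $g\le2b$, so $\kappa_1|\tau|<b\sin\alpha$ by \eqref{limits} and \eqref{shear}.
The line $\{y_0-tE\}$ therefore crosses the lower chord at an interior point, with parameter $t=bs_\alpha/h\le\kappa_1$.
Consequently $P_2\in K$ implies $P_1\in\inte K$ on the initial part, and $P_1\in\inte K$ at its last point.

If $P_2\notin\inte K$ at that last point, choose that trapezoid.
Otherwise, on the initial part, $\Phi$ avoids the closed fourth quadrant and ends in the open third quadrant.
Deleting the initial part then does not change the homotopy class of $\Phi$, so we may choose a later trapezoid with $P_2\in\gamma$ and $P_1\in K$.
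In either case,
\[
\kappa_1h\le bs_\alpha,\qquad P_1\in K,\qquad P_2\notin\inte K,\qquad\text{and}\qquad h>0\ \text{ or }\ P_2\in\gamma.
\]

The first inequality gives $h\le\eps^2b$, and hence $b\le g\le\Lambda$.
The longest horizontal chord has length at least $1$, since the tangents at its ends are parallel.
By concavity, the chord at height $t$ has length at least $\min(t,w-t)/\Lambda$.
The lower chord is short and lies where the length is increasing, so $m\to0$.
It follows from the last alternative above that $h\ge-o(1)$.
The upper chord has length at most $2\eps g$, so its height $t$ satisfies $w-t\le2\eps\Lambda t\le t/5$.
In the limit $g\ge5/6$, and \eqref{bounds} follows.

Since $K$ contains $\Gamma(R,\rho)$, the lower chord has height at most $(1+o(1))b^2s_\alpha/R$.
The height of $P_1$ is non-negative, so \eqref{P} gives
\[
(1+o(1))b^2s_\alpha/R+\kappa_1h-bs_\alpha\ge0.
\]
Dividing by $s_\alpha$ and using \eqref{limits}, we obtain the first inequality in \eqref{flat}.

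The points $P_2$ converge to $P=\kappa(-\tau+ih)$.
Suppose that $|P-iR|<R$.
By \eqref{bounds}, the ray from $\tau+ig$ through $P$ meets the real axis within $2\kappa|\tau|<\rho$ of $0$.
So it crosses $\Gamma(R,\rho)$ beyond $P$, and $P$ is interior to the convex hull of $\Gamma(R,\rho)$ and $\tau+ig$.
This contradicts $P_2\notin\inte K$.
Hence $|P-iR|\ge R$, which is to say $2Rh\le\kappa(\tau^2+h^2)$.
This is the second inequality.
\end{proof}

\subsection{Convergence to a disk.}
In this subsection, $c$, $C$, and the constants implied by $O$ are positive and absolute.
In particular, they do not depend on $\eps$.

\begin{lem}\label{diam}
The diameter of $K$ is eventually at most $C$.
\end{lem}

\begin{proof}
Suppose that the diameter $D$ exceeds a large absolute constant.
Let $w(\theta)$ be the value of $w$ in direction $\theta$.
It is a $C^1$ function, and $|A^*-A|^2=w^2+(w')^2$.
Rotate so that $w(0)=1$, and let $[0,\theta_1]$ be the longest interval on which $|w'|\le1$.
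On this interval $w\le1+\theta$.
On the other hand, $w(\theta)\ge D|\sin(\theta-\theta_D)|$, where $\theta_D$ is the direction of a diameter, and in particular $D|\sin\theta_D|\le1$.
Comparing these bounds at $\theta=4/D$ shows that $\theta_1\le4/D$.

The two arcs of $\gamma$ with tangent angles in $[0,\theta_1]$ and $[\pi,\pi+\theta_1]$ have total length $w'(\theta_1)+\int_0^{\theta_1}w$.
This is non-negative, so $w'(\theta_1)=1$, and one of the arcs has length at least $1/2$.
In all of its tangent directions, $|A^*-A|\le2$.

Make the midpoint of this arc the lowest point $0$.
Over $[-1/5,1/5]$ the arc is a graph of slope at most $5/D$.
Lower $\Gamma(100,1/10)$ vertically until it touches the graph.
The point of contact has abscissa $O(1/D)$.
The lowered arc lies in the convex hull of the graph and $A^*$, so $K$ has a $(100,1/20)$-contact at that point.
Apply Lemma \ref{test} with $\Lambda=2$.
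We get $1/3\le b\le g\le2$, and $|\tau|\le5$ by \eqref{shear}.
The left side of \eqref{flat} exceeds $30$ and the right side is less than $7$, a contradiction.
\end{proof}

By Blaschke's selection theorem, we may assume after translations that $K$ converges to a convex body $K_\infty$ of minimum width $1$ and diameter at most $C$.

\begin{lem}\label{disk}
The body $K_\infty$ is a disk.
\end{lem}

\begin{proof}
A \emph{figure} consists of a rigid motion which makes $0$ a lowest point of $K_\infty$, together with numbers $b,g,\tau,h$ satisfying \eqref{bounds}, such that both points
\[
x_\pm=\tau\pm b\sin\beta+ig
\]
lie on $\partial K_\infty$.
The figures form a compact set.
Every direction has a figure with $h=0$: take a limit of trapezoids with $h=0$, for which \eqref{bounds} follows as in Lemma \ref{test}.
Let $T$ be the maximum of $|\tau|$ over all figures.
Let $R_0$ be the maximum of
\[
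b+\frac{\tau^2+h^2}{s_\beta^2b}
\]
over the figures with $h\le\eps^2\tau^2$.
Then $T\le C$ and $1/3\le R_0\le C$.
Fix $\rho$ with $2\kappa T<\rho\le2\kappa T+\eps^2$, so that $\rho\le C\eps^2$.

\emph{Step 1: $K_\infty$ has no $(R,\rho)$-contact with $R>R_0$.}
Suppose that it has one.
After decreasing $R$ and $\rho$ slightly, the arc lies in the interior of $K_\infty$, apart from its midpoint.
A small vertical translate of the arc then lies in $K$ and touches $\gamma$ near that midpoint.
Decreasing $\rho$ slightly once more, we may apply Lemma \ref{test}.
It gives a figure satisfying \eqref{flat}.
The second inequality in \eqref{flat} gives $h\le\kappa\tau^2/R\le\eps^2\tau^2$.
The two inequalities together then give $R\le R_0$, a contradiction.

We now rescale so that $R_0=1$.
This changes all lengths by a bounded factor.

\emph{Step 2: there is $R_1=1+O(\rho^2)$ such that, whenever $x,x'\in K_\infty$ and $|x-x'|\le2$, the minor arcs of radius $R_1$ from $x$ to $x'$ lie within $C\rho^2$ of $K_\infty$.}
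Suppose first that $x$ and $x'$ are at distance at least $\rho^2$ from $\partial K_\infty$.
Bend the segment $[x,x']$ through circular arcs of decreasing radius $R$, and suppose that it first touches the boundary while $R>1$.
The tangent line at the point of contact supports $K_\infty$, and both ends of the arc are at distance at least $\rho^2$ from this line.
So we have an $(R,\rho)$-contact, contrary to Step 1.
Hence the minor arcs of radius $1$ lie in $K_\infty$.
The general case follows by applying a homothety of ratio $1/R_1=1-C\rho^2$ about the center of a largest inscribed disk.

\emph{Step 3: $K_\infty$ nearly contains a unit disk.}
Take a figure which attains $R_0=1$.
Then
\[
s_\beta^2\,b(1-b)=\tau^2+h^2,\qquad h=O(\eps^2\tau^2),
\]
and by symmetry we may assume that $\tau\ge0$.
Since $2\sin^2\beta+s_\beta^2\le4$ and $b+\tau^2/(4b)\le1$, we have $|x_\pm|^2\le2\tau^2+4b^2\le4$.
Using $\sin^2\beta+s_\beta^2=2s_\beta$ and \eqref{limits}, we compute
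\begin{equation}\label{expand}
\begin{split}
|x_\pm|^2-2g&=\pm2\tau b\sin\beta-\kappa(\tau^2+h^2)+2h(1-s_\beta b)\\
&=\pm2\tau b\sin\beta+O(\eps^2\tau^2).
\end{split}
\end{equation}

Consider the counterclockwise minor arc of radius $R_1$ from $0$ to $x_+$, and write its center as $R_1(\sin\psi+i\cos\psi)$.
If $\psi>0$, then the arc descends to a depth $R_1(1-\cos\psi)$ below the real axis.
So Step 2 gives $\psi\le C\rho$, and
\[
|x_+|^2=2R_1(\re x_+\sin\psi+g\cos\psi)\le2g+C\rho(\tau+\eps)+C\rho^2.
\]
Compare this with \eqref{expand}.
Since $\tau\le C$ and $\rho\le C\eps^2$, we obtain $\tau\le C\rho$.

The triangle with vertices $0,x_\pm$ thus has all angles at most $\pi/2-c\eps$.
By \eqref{expand}, its circumradius is $|x_+||x_-|/(2g)=1+O(\rho^2)$.
The three minor arcs of radius $R_1$ erected outwards on its sides are therefore within $C\rho^2/\eps$ of the corresponding arcs of its circumcircle.
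By Step 2 and convexity, $K_\infty$ contains a disk $B$ of radius $1-\delta$, where $\delta=C\rho^2/\eps$.

\emph{Step 4: conclusion.}
In any direction, take a figure with $h=0$.
It has $b\le1$, so $g\le s_\beta=1+\cos\eps$, and the segment $[x_-,x_+]$ has half-length at most $\sin\eps$.
As in Lemma \ref{test}, this segment is within $C\eps$ of the height of the top of $K_\infty$.
Its ends are on $\partial K_\infty$, so it is at least $\cos\eps-C\delta$ above the center of $B$.
The lowest point of $K_\infty$ is thus at most $1+C\delta$ below that center.
Hence $K_\infty$ lies in the concentric disk of radius $1+C\delta$.

It follows that in any figure, the point $0$ is within $C\sqrt\delta$ of the vertical diameter of $B$.
The points $x_\pm$ have the same height, they are at least $c\eps$ apart, and their distances from the center differ by at most $C\delta$.
So their midpoint is within $C\delta/\eps$ of that diameter.
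Therefore
\[
T\le C\rho/\sqrt\eps+C\rho^2/\eps^2.
\]
Letting $\rho$ decrease to $2\kappa T$ gives $T\le C\eps^{3/2}T+C\eps^2T^2$.
As $T\le C$ and $\eps$ is small, $T=0$.
We may then let $\rho$, and with it $\delta$, tend to $0$.
\end{proof}

\subsection{Equilateral polygons and Proposition \ref{convex}.}
From now on the symbols $O$ and $o$ may depend on $\eps$.
Rescale so that $K_\infty$ is the unit disk.
By convexity, the tangent lines of $\gamma$ converge uniformly to those of the unit circle.

\begin{proof}[Proof of Proposition \ref{convex}]
Consider the trapezoids with $1/2\le b\le2$ whose upper chord lies above the longest parallel chord.
They form a closed sub-annulus, on which
\[
E=i\Big(1+\sqrt{1-b^2\sin^2\beta}-s_\beta b\Big)+o(1),\qquad P_2=A-\kappa E+o(1).
\]
So $P_2$ is inside $K$ when $b=2$, and outside when $b=1/2$.
Also, $P_2\in\gamma$ forces $b=1+o(1)$ and $E=o(1)$.
Under $\Phi$, the paths which cross the sub-annulus become paths from the open lower half-plane to the open upper half-plane, all homotopic through such paths.
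By Lemma \ref{roll}, one of them avoids the positive horizontal axis.
Hence \emph{every path across the sub-annulus contains a trapezoid with $P_2\in\gamma$ and $P_1\in K$.}

Put $M=2\pi/\alpha$ and $N=\beta/\alpha$, which are integers.
By the intermediate value theorem, we can inscribe an equilateral $M$-gon in $\gamma$, with vertices $x_j$ in counterclockwise order.
After rescaling by $1+o(1)$, its side length is $\ell=2\sin(\alpha/2)$.
Write its exterior angles as $\alpha+\delta_j$, and put
\[
\Delta=\sum_j|\delta_j|,\qquad\text{noting that}\qquad\sum_j\delta_j=0.
\]
If $\Delta=0$, then the polygon is regular, and a similarity composed with $v$ is an inscription.
So $\Delta>0$.

Fix a vertex, say $x_0$.
The trapezoids whose lower chord cuts off $x_0$ and has its ends equidistant from $x_0$ form a path across the sub-annulus.
Choose one of them with $P_2\in\gamma$ and $P_1\in K$, and work in its coordinates.
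Let $(1+u)\ell$ be the distance from $x_0$ to the ends of the lower chord, so that $u=o(1)$.
Let $\psi$ be the exterior angle at $x_0$ between the segments to these ends.
Then $y_0=x_0+i\eta$, where
\begin{equation}\label{eta}
b=(1+u)\frac{\cos(\psi/2)}{\cos(\alpha/2)},\qquad
\eta=(1+u)\,\ell\,\frac{\sin((\psi-\alpha)/2)}{\cos(\alpha/2)}.
\end{equation}
Set $\Theta=\Delta+|u|+|\tau|$.
All the estimates below are uniform in the choice of vertex.

Near $x_0$, the curve $\gamma$ is a graph of slope $o(1)$.
So the directions from $x_0$ to the ends of the lower chord differ from the directions to $x_{\pm1}$ by $o(|u|)$.
Hence $\psi-\alpha=O(\Theta)$, and \eqref{eta} gives $b=1+u+o(\Theta)$ and $\eta=o(\Theta)$.
Since $P_j=x_0-\kappa_j\tau+i(\eta+\kappa_jh)$, the conditions on $P_2$ and $P_1$ read
\[
\eta+\kappa_2h=o(|\tau|),\qquad \eta+\kappa_1h\ge-o(\kappa_1|\tau|).
\]
They imply that $h=o(\Theta)$ and $\eta\ge-o(\alpha^2|\tau|)$. Therefore
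\begin{equation}\label{psi}
\psi\ge\alpha-o(\alpha\Theta).
\end{equation}

Next we compare the ends of the upper chord with $x_{\pm N}$.
Let $Y_\phi=x_0+i(1-e^{i\phi})$. The ends of the upper chord are
\[
Y_{\pm\beta}+u(Y_{\pm\beta}-x_0)+\tau+o(\Theta).
\]
For $0\le l<N$, the side from $x_l$ to $x_{l+1}$ is the vector $Y_{(l+1)\alpha}-Y_{l\alpha}$ rotated through $\frac12\delta_0+\delta_1+\dots+\delta_l+o(|u|)$.
This angle is both $O(\Theta)$ and $o(1)$, so its square is $o(\Theta)$.
Summing the sides, and arguing likewise on the other side of $x_0$, gives
\[
x_{\pm N}=Y_{\pm\beta}\pm i\,{\sum_{0\le l<N}}'\,\delta_{\pm l}\,(Y_{\pm\beta}-Y_{\pm l\alpha})+o(\Theta),
\]
where the prime halves the term $l=0$.
For each sign, the two points just described lie on $\gamma$, near $Y_{\pm\beta}$, and at distance $O(\Theta)$ from each other.
The normal to $\gamma$ there is $-ie^{\pm i\beta}+o(1)$.
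Taking components along $-ie^{\pm i\beta}$, we obtain
\[
s_\beta u\pm\tau\sin\beta=-{\sum_{0\le l<N}}'\,\delta_{\pm l}\sin(\beta-l\alpha)+o(\Theta).
\]
In particular, $\Theta=O(\Delta)$.
Write $u_j$ for the value of $u$ at the vertex $x_j$.
Averaging the two equations gives
\begin{equation}\label{u}
u_j=-\sum_{l\bmod M}W(l\alpha)\,\delta_{j+l}+o(\Delta),
\end{equation}
where $W$ is the $2\pi$-periodic function equal to $\sin(\beta-|\phi|)/(2s_\beta)$ for $|\phi|\le\beta$, and to $0$ for $\beta\le|\phi|\le\pi$.

Convexity bounds $\psi$ from above.
If $u_j\le0$, then $\psi\le\alpha+\delta_j$.
If $u_j>0$, then the ends of the lower chord lie in the caps over the sides $x_{j\pm1}x_{j\pm2}$.
Comparing them with the points of those sides at the same distance from $x_j$ gives
\[
\psi\le\alpha+\delta_j+(1+o(1))\,u_j\,(2\alpha+\delta_{j-1}+\delta_{j+1}).
\]
Together with \eqref{psi}, this bounds the negative part of $\delta_j$ in terms of the positive part of $u_j$:
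\[
\delta_j^-\le(1+o(1))\,u_j^+(2\alpha+\delta_{j-1}+\delta_{j+1})+o(\alpha\Delta).
\]
Sum over the $M=2\pi/\alpha$ vertices.
Since each $u_j$ is both $o(1)$ and $O(\Delta)$, we get
\[
\tfrac12\Delta\le2\alpha\sum_ju_j^++o(\Delta).
\]
Because $\sum\delta_j=0$, we may replace $W$ by $W-c_0$ in \eqref{u}, for any constant $c_0$.
For the same reason, the main terms of the $u_j$ sum to zero.
It follows that
\[
2\alpha\sum_ju_j^+=\alpha\sum_j|u_j|+o(\Delta)\le\Delta\int_{-\pi}^{\pi}|W-c_0|\,d\phi+o(\Delta).
\]
Take $c_0=1/(4\sqrt2)$.
As $\eps\to0$, the function $W$ tends to $|\sin\phi|/4$, and the integral tends to $\sqrt2-1<1/2$.
For small $\eps$, the last two displays therefore contradict $\Delta>0$.
\end{proof}

\section{Resonances.}\label{sec:res}

This section proves Proposition \ref{resonant}.
We first check that every inscription into a curve near the unit circle is close to a rotation of $v$.
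We then perturb the circle by a resonant mode and compute the obstruction to second order.

\subsection{Inscriptions near the circle.}

\begin{lem}\label{circle}
Let $\alpha$ be small.
\begin{enumerate}[(i)]
\item The quadratic inscriptions of $Q_\alpha$ into the unit circle are the polynomials $e^{i\theta}v$.
\item Suppose that $\alpha_j\to\alpha$, and that $\gamma_j\to\gamma$ in the $C^2$ topology, where $\gamma$ has positive curvature.
Then any sequence of quadratic inscriptions of $Q_{\alpha_j}$ into $\gamma_j$ has a subsequence which converges to a quadratic inscription of $Q_\alpha$ into $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Write an inscription as $p=A+Bz+Cz^2$.
A strictly convex curve has no four collinear points, so $B\ne0$.
The real points of $Q_\alpha$ map to two chords parallel to $B$, with midpoints $A+C\sin^2\alpha$ and $A+C\sin^2\beta$.

(i) Rotate so that $B>0$.
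Both midpoints are then imaginary, and hence so are $A$, $C$, and $p(i\xi_j)$.
Thus $p(i\xi_j)=\pm i$.
We have $B\le1/\sin\beta$ and $|C|\le2/(\sin^2\beta-\sin^2\alpha)$, so
\[
|p(i\xi_2)-p(i\xi_1)|\le\xi_2/\sin\beta+2\kappa_2<2.
\]
The two values therefore agree.
By \eqref{values}, $p$ is a similarity composed with $v$.
This similarity takes five points of the unit circle to the unit circle, so it is a rotation.

(ii) The coefficients are bounded, so we need only rule out $B,C\to0$.
In that case, positive curvature puts both midpoints within $O(|B|^2)$ of a point $a\in\gamma_j$ at which the tangent is parallel to $B$.
Then $C=O(|B|^2)$, and $p(i\xi_2)=a+iB\xi_2+O(|B|^2)$.
This point is not on $\gamma_j$ when $B$ is small.
\end{proof}

\subsection{The second-order obstruction.}
Assign real weights $\lambda_q$ to the points $q\in Q_\alpha$ by
\begin{gather*}
\lambda_{\pm\sin\beta}=\frac12,\qquad
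\lambda_{\pm\sin\alpha}=-\frac{s_\beta}{2s_\alpha},\\
\lambda_{i\xi_1}+\lambda_{i\xi_2}=\frac{s_\beta}{s_\alpha}-1,\qquad
\kappa_1\lambda_{i\xi_1}+\kappa_2\lambda_{i\xi_2}=\cos\beta.
\end{gather*}
Define a Hermitian form on the polynomials of degree at most two by
\[
H(p,p')=\sum_q\lambda_q\,p(q)\overline{p'(q)}.
\]
From \eqref{values} we find
\begin{equation}\label{H}
H(\,\cdot\,,v)=0,\qquad H(1,1)=\sum_q\lambda_q=0,\qquad H(n,1)=s_\beta.
\end{equation}
We also find that $\sum_q\lambda_qv(q)^k$ is the number $\hat\lambda(k)$ of the introduction.

\begin{proof}[Proof of Proposition \ref{resonant}]
The set of $\alpha$ in question is open by Lemma \ref{circle}(ii).
To prove that it is dense, fix a compact interval $I$ of small positive angles.
Let $k$ be a large odd multiple of $L$.
Since $L$ is even, $k\beta\equiv\pi\pmod{2\pi}$.
As $\alpha$ runs through $I$, the function $1-\cos k\alpha$ sweeps out $[0,2]$, so we can choose $\alpha\in I$ with
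\[
1-\cos k\alpha=2s_\alpha/s_\beta.
\]
Then $s:=\sin k\alpha/\sin\alpha$ is non-zero, and
\[
\hat\lambda(k)=0,\qquad \hat\lambda(2k)=2(s_\beta/s_\alpha)\sin^2k\alpha\ne0.
\]

Let $G$ be a linear combination of $\cos2k\theta$ and $\sin2k\theta$, to be chosen below, and let $F(\theta)=\cos k\theta+tG(\theta)$.
For small $t$, the equation
\[
|z|^2=1+2tF(\arg z)
\]
defines an analytic Jordan curve $\gamma_t$ of positive curvature.
For $q\in Q_\alpha$, put
\[
\Psi_q(p)=\tfrac12(|p(q)|^2-1)-tF(\arg p(q)).
\]

Every polynomial near a rotation of $v$ has the form
\[
p=e^{i\theta}\big(a+(1+r)v+En\big),
\]
with $a,E\in\bC$ and $r\in\bR$ small.
For fixed $\theta$, consider the five equations $\Psi_q=0$ with $q\ne i\xi_1$.
At $t=0$ their linearization in $(a,r,E)$ is invertible.
Indeed, an element of its kernel has $a$ and $E$ real, and satisfies
\[
a\cos\alpha+r=0,\qquad (a+E)\cos\beta+r=0,\qquad a+r=\kappa_2E.
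\]
Thus $as_\alpha=\kappa_2E$ and $a(\cos\alpha-\cos\beta)=E\cos\beta$.
Since $\cos\beta<0$, all three unknowns vanish.

By the implicit function theorem, the nearby solutions of the five equations form a smooth loop $p_\theta$ for each small $t$.
By Lemma \ref{circle}, every inscription into $\gamma_t$ lies on this loop.
It therefore suffices to arrange that
\[
\Psi(\theta):=\sum_q\lambda_q\Psi_q(p_\theta)=\tfrac12H(p_\theta,p_\theta)-t\sum_q\lambda_qF(\arg p_\theta(q))
\]
has no zero.

To first order in $t$, the five equations say that
\[
\re\big((a+rv(q)+En(q))\,\overline{v(q)}\big)=t\cos k\big(\theta+\arg v(q)\big).
\]
Substitution confirms that their solution, up to $O(t^2)$, is
\begin{equation}\label{first}
a=t\Big(\frac2{s_\beta}\cos k\theta-is\sin k\theta\Big),\quad
r=t\Big(1-\frac2{s_\beta}\Big)\cos k\theta,\quad
E=its\sin k\theta.
\end{equation}
Using \eqref{H} and $\hat\lambda(k)=0$, we see that
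\[
\Psi(\theta)=t^2\big(\Psi^{(2)}(\theta)-\hat\lambda(2k)G(\theta)\big)+O(t^3),
\]
where $\Psi^{(2)}$ is a quadratic form in $\cos k\theta$ and $\sin k\theta$ which does not depend on $G$.
Since $\hat\lambda(2k)\neq0$, we can choose $G$ so that $\Psi=\Psi_0t^2+O(t^3)$ for a constant $\Psi_0$.

We compute $\Psi_0$ from an area identity.
The loop $\theta\mapsto p_\theta(q)$ encloses the signed area
\[
\operatorname{Area}(\gamma_t)+\oint\Psi_q(p_\theta)\,d\arg p_\theta(q).
\]
Multiply by $\lambda_q$ and sum over $q$.
The weights sum to zero, and only $q=i\xi_1$ contributes an integral. So
\[
\frac12\im\int_0^{2\pi}H(\partial_\theta p_\theta,p_\theta)\,d\theta=2\pi\Psi_0t^2+O(t^3).
\]
Put $\omega=a+En$.
By \eqref{H}, the integrand equals $iH(\omega,\omega)+H(\partial_\theta\omega,\omega)$.
By \eqref{first}, up to $O(t^3)$,
\[
H(\omega,\omega)=t^2s^2\big(H(n,n)-2s_\beta\big)\sin^2k\theta,\qquad
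\im H(\partial_\theta\omega,\omega)=2kst^2.
\]
Therefore
\[
\Psi_0=s\Big(k+\frac s4\big(H(n,n)-2s_\beta\big)\Big).
\]
Both $s$ and $H(n,n)$ are bounded for $\alpha\in I$, independently of $k$.
So $\Psi_0\ne0$ when $k$ is large.
For all small $t\neq0$, the function $\Psi$ then has no zero, and $Q_\alpha$ has no quadratic inscription into $\gamma_t$.
\end{proof}

\end{document}
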